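\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ang}{\mathrm{Ang}}
\newcommand{\Var}{\mathrm{Var}}
\numberwithin{equation}{section}

\title{Sharp projections of the spectrum of multiplicative functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider completely multiplicative functions whose values at primes lie in a closed subset $S$ of the unit circle. Granville and Soundararajan conjectured an exact formula for the largest projection of their mean values in the direction of a point of $S$ other than $1$. The formula was known for the square roots and for the fourth roots of unity. We prove it for the $k$th roots of unity, for every $k$.

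We also prove it for every set $S$ whose angle is close enough to $0$ or to $\pi/2$. For general sets of intermediate angle the conjecture remains open.
\end{abstract}

\section{Introduction}
Let $S\neq\{1\}$ be a closed subset of the unit circle $\TT$ containing $1$. The \emph{spectrum} $\Gamma(S)$ is the set of limits
\[
\lim_{N\to\infty}\frac1N\sum_{n\le N}f_N(n),
\]
where each $f_N$ is completely multiplicative with $f_N(p)\in S$ for all primes $p$. The \emph{angle} of $S$ is
\[
\theta=\Ang(S):=\sup_{1\ne z\in S}|\arg(1-z)|.
\]
We always assume $\theta<\pi/2$, as otherwise $\Gamma(S)$ is the whole unit disc \cite[Thm.~5]{GS}. We write
\[
\phi:=\pi-2\theta,\qquad d:=|1-e^{i\phi}|=2\cos\theta,\qquad S^{\theta}:=\{1\}\cup\{e^{ix}:\phi\le|x|\le\pi\}.
\]
Thus $d$ is the distance from $1$ to the rest of $S$, and $S^\theta$ is the largest subset of $\TT$ of angle $\theta$. Define the Hall--Montgomery constants
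\[
\delta_1:=1-2\log(1+\sqrt e)+4\int_1^{\sqrt e}\frac{\log t}{t+1}\,dt=-0.656999\ldots,\qquad \delta_0:=\frac{1+\delta_1}{2}=0.171500\ldots.
\]
Granville and Soundararajan \cite[Conj.~2]{GS} conjectured that the \emph{maximal projection} of the spectrum is
\begin{equation}\label{eq:conj}
\max_{1\ne\zeta\in S}\ \max_{z\in\Gamma(S)}\Re(\bar\zeta z)=1-(1+\delta_1)\cos^2\theta .
\end{equation}
Our main theorem concerns an integral equation, and we begin with its two consequences for \eqref{eq:conj}. The first covers the group $S_k$ of $k$th roots of unity, which is the set attached to characters of order $k$.

\begin{cor}\label{cor:roots}
Formula \eqref{eq:conj} holds for $S_k$, for every $k\ge2$. That is,
\[
\max_{1\ne\zeta\in S_k}\ \max_{z\in\Gamma(S_k)}\Re(\bar\zeta z)=1-(1+\delta_1)\sin^2\frac{\pi}{k}.
\]
\end{cor}

The second assumes no structure on $S$. The values $f_N(n)$ may then be dense in $\TT$.

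\begin{cor}\label{cor:angles}
There is an absolute constant $\theta_0>0$ such that \eqref{eq:conj} holds for every $S$ with $\Ang(S)\le\theta_0$ or $\Ang(S)\ge\pi/2-\theta_0$.
\end{cor}

Let $\chi$ be a measurable function from $[0,\infty)$ to the convex hull of $S$, equal to $1$ on $[0,1]$. By \cite[Thm.~3.3]{GS} there is a unique $\sigma$ with
\begin{equation}\label{eq:wirsing}
u\sigma(u)=\int_0^u\chi(t)\sigma(u-t)\,dt\quad(u>1),\qquad \sigma(u)=1\quad(0\le u\le 1).
\end{equation}

\begin{thm}\label{thm:main}
There is an absolute constant $\theta_0>0$ with the following property. Suppose that
\begin{enumerate}
\item[(i)] $S=S_k$ with $k\ge2$, so that $\theta=\pi/2-\pi/k$; or
\item[(ii)] $S=S^\theta$ with $\theta\le\theta_0$; or
\item[(iii)] $S=S^\theta$ with $\theta\ge\pi/2-\theta_0$.
\end{enumerate}
Then every solution of \eqref{eq:wirsing} satisfies
\begin{equation}\label{eq:main}
\Re\big(\bar\zeta\sigma(u)\big)\le1-(1+\delta_1)\cos^2\theta\qquad(u\ge0,\ 1\neq\zeta\in S).
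\end{equation}
\end{thm}

The proof is variational. If $\chi$ maximizes the left-hand side of \eqref{eq:main}, then $\chi(t)$ is dictated by $\sigma(u-t)$. So the behaviour of $\sigma$ near $u$ controls $\chi$ near $0$, and conversely. In case (i) this rule lets us identify the maximizer of a stronger problem. In cases (ii) and (iii) it forces $\chi=1$ on $[0,0.37u]$, and for such $\chi$ we prove \eqref{eq:main} at every angle (Proposition~\ref{prop:local}).

\begin{remark}
We do not prove \eqref{eq:conj} for general $S$ with $\theta_0<\Ang(S)<\pi/2-\theta_0$. The constant $\theta_0$ comes from a compactness argument and is not computed. One difficulty is that $f(p)$ can imitate $p^{i\xi}$ outside the gap in $S^\theta$. As $\theta\to\pi/2$, this leads to the constant $\log2-1/2=0.193\ldots$ in the proof of Lemma~\ref{lem:variance}, which exceeds $\delta_0$ only slightly.
\end{remark}

\subsection{Previous works on real-valued functions}
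Hall \cite{Hall} proved Heath-Brown's conjecture that the mean values of completely multiplicative functions with values in $[-1,1]$ stay away from $-1$. Hall and Montgomery conjectured independently that the optimal lower bound is $\delta_1$. It is attained by taking $f(p)=1$ for $p\le N^{1/(1+\sqrt e)}$ and $f(p)=-1$ for larger $p$. Granville and Soundararajan \cite[Thm.~1]{GS} proved this conjecture, which contains the case $k=2$ of Corollary~\ref{cor:roots}. We do not use that theorem, and \S\ref{sec:roots} includes a different proof of the inequality $\sigma(u)\ge\delta_1$ behind it.

A related result of Erd\H{o}s, Ruzsa and S\'ark\"ozy \cite{ERS} says that the proportion of $n\le N$ at which a real additive function takes a given non-zero value stays away from $1$. Proposition~\ref{prop:group} is a statement of this kind for finite cyclic groups, in the continuous model.

\subsection{Previous works on projections}
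Equation \eqref{eq:wirsing} goes back to Wirsing \cite{Wirsing}. Let $\Lambda(S)$ be the closure of the set of all values $\sigma(u)$. Granville and Soundararajan \cite[Thm.~$3'$]{GS} showed that
\begin{equation}\label{eq:structure}
\Lambda(S)\subseteq\Gamma(S),\quad\text{with equality if the convex hull of $S$ contains a real number other than $1$.}
\end{equation}
They observed that the right-hand side of \eqref{eq:conj} is always attained. They proved \eqref{eq:conj} for $S_2$ and $S_4$, and for general $S$ they obtained the upper bound
\[
1-\frac{56}{411}\cos^2\theta
\]
\cite[Thm.~7]{GS}. Here $56/411=0.1362\ldots$, while $1+\delta_1=0.3430\ldots$. We know of no later improvement of these results.

Besides \eqref{eq:structure}, we take from \cite[\S3, \S5]{GS} the inclusion--exclusion series for $\sigma$, and the idea of bounding $\sigma$ by its average over the first stretch on which it moves away from $1$. Lemma~\ref{lem:halasz} is a qualitative form of Hal\'asz's theorem \cite{Halasz}. Lemma~\ref{lem:variance} rests on a continuous form of Ruzsa's lower bound for the variance of an additive function \cite{Ruzsa}. We prove both lemmas.

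\section{Preparation}
Implied constants are absolute unless a subscript indicates otherwise. Statements about measurable functions of $t$ hold almost everywhere. We write $[z]$ for the point mass at $z$, and $*$ for convolution of measures on the group $\TT$.

\subsection{Labelled partitions}
Cut a piece of uniformly distributed length from an interval of length $u$, and repeat with what remains. The lengths $T_1,T_2,\ldots$ sum to $u$ and form the Poisson--Dirichlet partition of $u$. We use the standard moment formula (see \cite{ABT})
\begin{equation}\label{eq:moments}
\EE\sum_{i_1,\ldots,i_j\text{ distinct}}g(T_{i_1},\ldots,T_{i_j})=\int_{t_1+\cdots+t_j\le u}g(t_1,\ldots,t_j)\,\frac{dt_1\cdots dt_j}{t_1\cdots t_j}.
\end{equation}

For $0<\varepsilon\le1/4$, an \emph{$\varepsilon$-labelling} on $S$ is a measurable family $\nu=(\nu_t)_{0<t\le1}$ of probability measures on $S$ with $\nu_t=[1]$ for $t\le\varepsilon$. A \emph{labelling} is an $\varepsilon$-labelling for some $\varepsilon$. Give each piece of length $t$ an independent label with law $\nu_t$. Let $F_u$ be the product of the labels, and let $N_u$ be the number of labels other than $1$. With $Z_t$ denoting a variable of law $\nu_t$, put
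\[
K_u:=\text{the law of }F_u,\qquad\sigma(u):=\EE F_u,\qquad\chi(t):=\EE Z_t,\qquad s(t):=\PP(Z_t\ne1).
\]
Conditioning on the first piece gives
\begin{equation}\label{eq:recursion}
uK_u=\int_0^u\nu_t*K_{u-t}\,dt,\qquad u\sigma(u)=\int_0^u\chi(t)\sigma(u-t)\,dt.
\end{equation}
Every measurable function into the convex hull of $S$ is the mean of a measurable family of probability measures on $S$. So, after rescaling $u$ to $1$, inequality \eqref{eq:main} becomes
\begin{equation}\label{eq:goal}
\EE|F_1-\zeta|^2\ge\delta_0d^2\qquad\text{for every labelling on $S$ and every }1\ne\zeta\in S.
\end{equation}

Writing $\nu_t=[1]+(\nu_t-[1])$ for each piece and applying \eqref{eq:moments}, we get the finite sum
\begin{equation}\label{eq:series}
K_u=[1]+\sum_{j\ge1}\frac1{j!}\int_{t_1+\cdots+t_j\le u}(\nu_{t_1}-[1])*\cdots*(\nu_{t_j}-[1])\,\frac{dt_1\cdots dt_j}{t_1\cdots t_j}.
\end{equation}
The same formula holds for $\sigma(u)$, with $\chi(t)-1$ in place of $\nu_t-[1]$. We also define
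\[
\lambda(u):=\EE N_u=\int_0^u\frac{s(t)}{t}\,dt,\qquad \lambda_2(u):=\EE N_u(N_u-1)=\iint_{t+t'\le u}d\lambda(t)\,d\lambda(t')\le\lambda(u)^2.
\]
Then
\begin{equation}\label{eq:bonferroni}
\PP(N_u=0)\ge1-\lambda(u),\qquad\PP(N_u=1)\ge\lambda(u)-\lambda_2(u),
\end{equation}
and the second inequality is an equality if $N_u\le2$. If $s=0$ on $[0,a]$, then $\lambda_2=0$ on $[0,2a]$ and
\begin{equation}\label{eq:lambda2}
\lambda_2'(v)=\int_a^{v-a}\frac{s(t)s(v-t)}{t(v-t)}\,dt\le\frac2v\log\frac{v-a}{a}\qquad(v>2a).
\end{equation}

\subsection{The Hall--Montgomery labelling}\label{sec:HM}
Let $a_0:=1/(1+\sqrt e)=0.37754\ldots$. For $\zeta\ne1$, let $\nu^\zeta$ be the labelling equal to $[1]$ for $t\le a_0$ and to $[\zeta]$ for $t>a_0$. Here $N_v\le2$ for $v\le 1$, and \eqref{eq:lambda2} is an equality with $a=a_0$. Hence
\[
\PP(F_v=\zeta)=\PP(N_v=1)=\lambda(v)-\lambda_2(v)
\]
is strictly increasing on $[a_0,1]$. It equals $1/2$ at $v=1-a_0$. At $v=1$ it equals $(1-\delta_1)/2=1-\delta_0$.

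\subsection{Extremal labellings}
We identify $\nu$ with the measure $dt\,\nu_t(dz)$ on $[0,1]\times S$. Under weak convergence, the $\varepsilon$-labellings form a compact convex set.

\begin{lem}\label{lem:variation}
Let $h\colon\TT\to\mathbb{R}$ be continuous. For each $u$, the quantity $\EE h(F_u)$ is a continuous function of the $\varepsilon$-labelling. If $\nu$ is a local maximum of $\EE h(F_1)$, then for almost every $t>\varepsilon$ the measure $\nu_t$ is supported on the points $z\in S$ that maximize $\EE h(zF_{1-t})$.
\end{lem}
\begin{proof}
By \eqref{eq:series}, $\EE h(F_u)$ is a finite sum of integrals against powers of $dt\,\nu_t(dz)$. The integrands are bounded, and continuous outside the sets $t_i=\varepsilon$ and $\sum t_i=u$. These sets are null for every labelling, and continuity follows.

For another $\varepsilon$-labelling $\nu'$, formula \eqref{eq:series} shows that the derivative of $\EE h(F_1)$ at $\nu$ in the direction $\nu'-\nu$ is
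\[
\int_\varepsilon^1\int_S\EE h(zF_{1-t})\,(\nu'_t-\nu_t)(dz)\,\frac{dt}{t}.
\]
At a local maximum this is at most $0$. Now take $\nu'_t=[z]$ on an arbitrary measurable subset of $(\varepsilon,1]$ and $\nu'_t=\nu_t$ elsewhere, with $z$ running over a countable dense subset of $S$.
\end{proof}

\subsection{Integral estimates}
\begin{lem}\label{lem:lipschitz}
Let $0<v\le1$. On $[v,1]$ the function $\sigma$ is Lipschitz with constant $(1+e^{2\lambda(v)})/v$. If $S=S_k$, then each function $u\mapsto\PP(F_u=z)$ is Lipschitz on $[v,1]$ with half this constant.
\end{lem}
\begin{proof}
We have $|\chi-1|\le2s$. So \eqref{eq:series} shows that $\sigma$ is absolutely continuous, with $\int_0^v|\sigma'|\le e^{2\lambda(v)}-1$. Differentiating \eqref{eq:recursion} gives
\[
u\sigma'(u)=\chi(u)-\sigma(u)+\int_0^u\chi(t)\sigma'(u-t)\,dt.
\]
Thus $R(u):=2+\int_0^u|\sigma'|$ satisfies $uR'(u)\le R(u)$, and $R(u)/u$ is non-increasing. For $u\ge v$ we get $|\sigma'(u)|\le R(u)/u\le R(v)/v$, as required.

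If $S=S_k$, the same argument applies to $K_u$ in the group algebra of $S_k$ with the $\ell^1$ norm. Two probability vectors differ in any one coordinate by at most half their $\ell^1$ distance.
\end{proof}

\begin{lem}\label{lem:halasz}
For labellings on $S^{\pi/8}$, we have $\sigma(1)\to0$ uniformly as $\lambda(1)\to\infty$.
\end{lem}
\begin{proof}
Put $\nu_t=[1]$ for $t>1$, so that $\chi$ and $\sigma$ are defined on $[0,\infty)$. By \eqref{eq:series}, the Laplace transform of $\sigma$ is $\hat\sigma(w)=w^{-1}\exp\big(\int_0^\infty(\chi(t)-1)e^{-wt}\,dt/t\big)$. Since $\log|1+i\xi|=\int_0^\infty(1-\cos\xi t)e^{-t}\,dt/t$, we obtain
\[
-\log|\hat\sigma(1+i\xi)|=\int_0^\infty\big(1-\Re(\chi(t)e^{-i\xi t})\big)\frac{e^{-t}}{t}\,dt.
\]
The bracket is non-negative. It is at least $1-\cos(\pi/8)$ when $\xi t$ is within $\pi/8$ of $\pi/2$ modulo $\pi$. So the integral tends to infinity with $|\xi|$, uniformly in $\nu$. The bracket is also at least $s(t)-|\xi|t$, so the integral is at least $\lambda(1)/e-|\xi|$. Hence $\sup_\xi|\hat\sigma(1+i\xi)|\to0$ as $\lambda(1)\to\infty$.

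By \eqref{eq:recursion} and Plancherel's theorem,
\[
\int_0^\infty u^2|\sigma(u)|^2e^{-2u}\,du\le\frac12\sup_\xi|\hat\sigma(1+i\xi)|^2\to0.
\]
As $|\sigma|\le1$, it follows that $|\sigma(1)|\le\int_0^1|\sigma|\to0$.
\end{proof}

The next two lemmas describe the limit $\phi\to0$. In this limit the set $S^\theta$, magnified near $1$, becomes
\[
\mathcal{X}:=\{0\}\cup\{x\in\mathbb{R}:|x|\ge1\}.
\]
Let $D(y)$ be the distance from $y$ to $\mathcal{X}$.

\begin{lem}\label{lem:variance}
Let $m,q$ be bounded measurable real functions on $[0,1]$, vanishing near $0$, with $q\ge\max(|m|,m^2)$. Put
\[
Q(u):=\int_0^u\frac{q(t)}t\,dt,\qquad V(u):=Q(u)-\iint_{t,t'\le u<t+t'}\frac{m(t)m(t')}{tt'}\,dt\,dt'.
\]
There is an absolute constant $A_0$ such that $Q(u)\ge A_0$ implies $V(u)\ge0.18$.
\end{lem}
\begin{proof}
By rescaling we may take $u=1$. Put $g(t):=m(t)-\xi t$ and $G(t):=\int_{1-t}^1g(t')\,dt'/t'$, with $\xi$ chosen so that $G(1/2)=0$. Let $B:=\int_{1/2}^1g^2\,dt/t$. By \eqref{eq:moments}, and because $\sum T_i=1$,
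\[
V(1)-\int_0^1\frac{q-m^2}{t}\,dt=\Var\sum_im(T_i)=\Var\sum_ig(T_i)=B+\int_0^{1/2}\frac{g^2-2gG}{t}\,dt.
\]
As $G(0)=G(1/2)=0$, Cauchy--Schwarz gives $G(t)^2\le t(1-2t)\int_0^{1/2}G'^2\le2t(1-2t)B$ for $t\le1/2$. Hence $\int_0^{1/2}G^2\,dt/t\le B/2$, and
\begin{equation}\label{eq:varlower}
V(1)\ge\int_0^1\frac{q-m^2}{t}\,dt+\int_0^{1/2}\frac{(m-\xi t-G)^2}{t}\,dt+\frac B2.
\end{equation}

Suppose $V(1)<0.18$. Then $G(t)^2\le t$ on $[0,1/2]$, and \eqref{eq:varlower} gives $Q(1)\ll1+\xi^2$. It remains to bound $\xi$, and we may assume $|\xi|\ge2$. For every real $y$ we have $q-m^2+(m-y)^2\ge D(y)^2$. This is clear if $|m|\ge1$. If $|m|<1$, the left-hand side is at least $(1-|m|)y^2+|m|(1-|y|)^2$, which also suffices. Since $D$ is $1$-Lipschitz, \eqref{eq:varlower} and Minkowski's inequality give
\[
\sqrt{V(1)}\ge\Big(\int_0^{1/|\xi|}\frac{D(\xi t)^2}{t}\,dt\Big)^{1/2}-\Big(\int_0^{1/|\xi|}\frac{G^2}{t}\,dt\Big)^{1/2}\ge\sqrt{\log2-\tfrac12}-|\xi|^{-1/2}.
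\]
As $\log2-1/2>0.19$, we conclude that $\xi\ll1$, and so $Q(1)\ll1$.
\end{proof}

\subsection{A limiting equation}
Let $P(y)$ be the convex hull of the points of $\mathcal{X}$ nearest to $y$. Thus $P(-y)=-P(y)$, and
\[
P(y)=\{0\}\quad(0\le y<\tfrac12),\qquad P(\tfrac12)=[0,1],\qquad P(y)=\{\max(1,y)\}\quad(y>\tfrac12).
\]
This is the subdifferential of the even convex function $\Phi(y):=(y^2-D(y)^2)/2$, which vanishes exactly on $[-1/2,1/2]$.

\begin{lem}\label{lem:limit}
Let $c\ge1$, let $m$ be a bounded measurable real function on $[0,1]$ vanishing near $0$, and put
\[
y(t):=c-\int_0^{1-t}\frac{m(t')}{t'}\,dt'.
\]
Suppose that $m(t)\in P(y(t))$, that $0\le y(0)<1/2$, and that $y(0)=0$ if $c>1$. Then $c=1$ and $m=\one_{(a_0,1]}$.
\end{lem}
\begin{proof}
Write $z(t):=y(1-t)$. Then $z(0)=c$ and
\begin{equation}\label{eq:ode}
y'(t)=\frac{m(1-t)}{1-t},\qquad z'(t)=-\frac{m(t)}{t}.
\end{equation}
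We have $(\Phi\circ y)'=my'$, because $y'=0$ almost everywhere on $\{|y|=1/2\}$. Therefore
\[
\frac{d}{dt}\Big(\Phi(z)+\frac{1-t}{t}\Phi(y)\Big)=-\frac{\Phi(y)}{t^2}\le0.
\]
The bracket equals $\Phi(c)$ near $t=0$. Hence $|z|\le c$ on $[0,1]$, and so $|y|,|m|\le c$.

Let $a$ be the first point with $|y(a)|=1/2$. On $[0,a]$ we have $m=0$ and $z=c$, so $y$ is strictly increasing there and $y(a)=1/2$. By continuity of $z$, it keeps increasing slightly beyond $a$. Also $a<1/2$, since $y(1/2)=z(1/2)$.

We claim that $m\ge0$. Suppose first that $c=1$. By \eqref{eq:ode}, $y\ge1/2-\log2>-1/2$ on $[a,1/2]$. So $m\ge0$ on $[0,1/2]$, and there $z\ge z(1/2)=y(1/2)>-1/2$. This gives $m\ge0$ on $[1/2,1]$ too.

Suppose next that $c>1$. Then $y(t)\le\bar y(t):=-c\log(1-t)$, and so $m\le\bar y+\frac12\one_{1/2\le\bar y\le1}$. By convexity, the set where $1/2\le\bar y\le1$ lies in an interval of the form $[t_1,2t_1]$. For $t\le1/2$ we obtain
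\[
z(t)\ge c-c\sum_{j\ge1}\frac{1}{2^jj^2}-\frac{\log2}{2}\ge0.41c-0.35>0.
\]
Hence $y$ is non-decreasing on $[0,1/2]$, and $y\ge0$ on all of $[0,1]$. The claim follows.

Thus $y$ is non-decreasing, $m=0$ on $[0,a)$, and $m=\max(1,y)$ on $(a,1]$. If $c=1$, then $m=\one_{(a,1]}$, and $1/2=y(a)=1-\log((1-a)/a)$ gives $a=a_0$.

It remains to exclude $c>1$. Put
\[
r:=m-y,\qquad w(t):=(1-t)y(t)-tz(t),\qquad \kappa(t):=\frac{z(t)}{1-t}.
\]
Then $w(0)=w(1/2)=0$, and \eqref{eq:ode} gives
\[
w'(t)=r(t)+r(1-t),\qquad\kappa(1-t)=\kappa(t)+\frac{w}{t(1-t)},\qquad\kappa'(t)=-\frac{w}{t(1-t)^2}-\frac{r(t)}{t(1-t)}.
\]
Integrating by parts twice, we find
\[
\int_0^1r\kappa\,dt=\int_0^{1/2}\Big(w'\kappa+\frac{r(1-t)w}{t(1-t)}\Big)dt=\int_0^{1/2}\Big(\frac{w^2}{t(1-t)^2}+\frac{ww'}{t(1-t)}\Big)dt=\int_0^{1/2}\frac{w^2\,dt}{2t^2(1-t)^2}.
\]
On the other hand, $ry'$ is the derivative of $-D(y)^2/2$, which vanishes at $t=0$ and $t=1$. Since $y'=\kappa+r(1-t)/(1-t)$, we get
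\begin{equation}\label{eq:identity}
0=\int_0^1ry'\,dt=\int_0^{1/2}\frac{w^2\,dt}{2t^2(1-t)^2}+\int_0^1\frac{r(t)r(1-t)}{1-t}\,dt.
\end{equation}
The function $r$ is negative only on $(0,a)$, and there $r(1-t)=0$ because $z=c$. So the last integral is non-negative. On $(0,a)$ we also have $w'=-y<0$, so the integral involving $w^2$ is positive. This contradicts \eqref{eq:identity}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}(i)}\label{sec:roots}
Distinct points of $S_k$ are at distance at least $d$. So \eqref{eq:goal} is a consequence of the following.

\begin{prop}\label{prop:group}
For every labelling $\nu$ on $S_k$ and every $1\ne\zeta\in S_k$, we have $\PP(F_1=\zeta)\le1-\delta_0$. Equality holds only for $\nu=\nu^\zeta$.
\end{prop}
\begin{proof}
Fix $\varepsilon$. Maximize $\PP(F_1=\zeta)$ over all $\zeta\in S_k$, now including $\zeta=1$, and over all $\varepsilon$-labellings with $\lambda(1)\ge1/2$. The maximum exists by compactness. We call it $1-\delta$, and note that $\delta\le\delta_0$ by \S\ref{sec:HM}. We shall show that every maximizer has $\zeta\ne1$ and $\nu=\nu^\zeta$. This suffices, because $\PP(F_1\ne1)<1/2$ when $\lambda(1)<1/2$.

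Fix a maximizer $(\nu,\zeta)$. Let $u_0$ be the least point with $\lambda(u_0)=1/2$, and put
\[
\ell(u):=1-\max_{z\in S_k}\PP(F_u=z),\qquad\tau:=\lambda_2(u_0)\le1/4.
\]
By \eqref{eq:bonferroni},
\begin{equation}\label{eq:early}
\ell(u)\ge\lambda(u)-\lambda_2(u)\qquad(u\le u_0).
\end{equation}
If $\lambda(1)=1/2$, the same bound would give $\delta=\ell(1)\ge1/4$. So $\lambda(1)>1/2$, and Lemma~\ref{lem:variation} applies. Calling a most likely value a \emph{mode}, we have
\begin{equation}\label{eq:mode}
\text{for $t>\varepsilon$, almost surely $\zeta/Z_t$ is a mode of $F_{1-t}$.}
\end{equation}
For $u\ge u_0$, the rescaled family $(\nu_{ut})_t$ is one of the labellings over which we maximized. Together with \eqref{eq:recursion} at $u=1$, this gives
\begin{equation}\label{eq:extremal}
\ell(u)\ge\delta\quad(u_0\le u\le1),\qquad\int_0^1\ell(u)\,du\le\delta.
\end{equation}

\emph{Step 1: an upper bound for $u_0$.} For $v<u_0$ we have $\PP(F_v=1)>1/2$. By \eqref{eq:mode},
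\begin{equation}\label{eq:top}
\nu_t=[\zeta]\qquad(t>\max(\varepsilon,1-u_0)).
\end{equation}
If $\zeta=1$, then $\lambda(1-u_0)=\lambda(1)>1/2$, so $u_0\le1/2$. If $\zeta\ne1$ and $u_0>1-a_0$, then $\lambda(1-a_0)\ge\log((1-a_0)/a_0)=1/2$, against the minimality of $u_0$. In both cases $u_0\le1-a_0$.

\emph{Step 2: the integral of $\ell$ up to $u_0$.} Let $X,X'$ be independent, with $u_0X$ and $u_0X'$ having law $2\,d\lambda$ on $[0,u_0]$. Since $s\le1$, we can couple them with independent $Y,Y'$ of density $2/y$ on $[e^{-1/2},1]$ so that $X\le Y$ and $X'\le Y'$. As $Y+Y'>6/5$,
\[
(Y-X)+(Y'-X')\ge(1-X-X')_++\tfrac15\one_{X+X'\le1}.
\]
Note that $\tau=\PP(X+X'\le1)/4$. Taking expectations and using \eqref{eq:early}, we get
\[
\frac1{u_0}\int_0^{u_0}\ell\ge\frac12\EE(1-X)-\frac14\EE(1-X-X')_+\ge\frac12\EE(1-Y)+\frac\tau5=e^{-1/2}-\frac12+\frac\tau5.
\]
Since $\delta_0+1/2-e^{-1/2}<0.065$, it follows from \eqref{eq:extremal} that
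\begin{equation}\label{eq:budget}
\int_{u_0}^1(\ell(u)-\delta)\,du\le\Big(0.065-\frac\tau5\Big)u_0.
\end{equation}

\emph{Step 3: the mode is $\zeta$ on $[1.14u_0,1]$.} Suppose that $\ell(v)\ge1/2$ for some $v$ in this interval. By Lemma~\ref{lem:lipschitz}, $\ell$ is Lipschitz on $[u_0,1]$ with constant $(1+e)/(2u_0)<1.86/u_0$. We also have
\[
\ell(u_0)-\delta\ge0.3284-\tau,\qquad\ell(v)-\delta\ge0.3284,\qquad\ell(1)-\delta=0.
\]
The integrand in \eqref{eq:budget} is non-negative. The intervals $[u_0,1.07u_0]$, $[v-0.07u_0,v]$ and $[v,1]$ together contribute at least
\[
\Big(2\big(0.3284\cdot0.07-0.93\cdot0.07^2\big)-0.07\tau+\frac{0.3284^2}{2\cdot1.86}\Big)u_0>(0.0658-0.07\tau)u_0.
\]
This contradicts \eqref{eq:budget}. Hence $\ell<1/2$ on $[1.14u_0,1]$, and by continuity $\PP(F_v=\zeta)>1/2$ there. By \eqref{eq:mode} and Step 1,
\[
s=0\text{ on }[0,a],\qquad\text{where }a:=1-1.14u_0>0.29.
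\]
Now $1/2=\lambda(u_0)\le\log(u_0/a)$ gives $u_0\ge\sqrt e/(1+1.14\sqrt e)>1/2$. In particular $\zeta\ne1$, by Step 1.

\emph{Step 4: the remaining range.} Let $u_0\le v\le1-a$. Then $v<0.71$ and $N_v\le2$. By \eqref{eq:top}, a label outside $\{1,\zeta\}$ can occur only on a piece with length in $[a,1-u_0]$. The ratio $(1-u_0)/a$ increases with $u_0$, so
\[
\PP(F_v\notin\{1,\zeta\})\le\log\frac{1-u_0}{a}+\frac{\lambda_2(v)}2\le\log\frac{a_0}{0.29}+\frac{(0.71-0.58)^2}{4\cdot0.29^2}<\frac13.
\]
Every mode of $F_v$ therefore lies in $\{1,\zeta\}$, and this now holds for all $v\le 1$. By \eqref{eq:mode}, all labels lie in $\{1,\zeta\}$.

Put $\Delta(v):=\PP(F_v=\zeta)-\PP(F_v=1)$. It is negative on $[0,u_0)$ and positive on $[1-a,1]$. In between,
\[
\Delta(v)=2\lambda(v)-1-b\lambda_2(v),
\]
where $b=2$ if $\zeta=-1$ and $b=3/2$ otherwise. In that range $s(v)=1$ by \eqref{eq:top}, so \eqref{eq:lambda2} gives
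\[
v\Delta'(v)\ge2-4\log\frac{0.42}{0.29}>0.
\]
Thus $\Delta$ has exactly one zero, say $1-a_1$. By \eqref{eq:mode}, $\nu_t=[1]$ for $t<a_1$ and $\nu_t=[\zeta]$ for $t>a_1$. Then $u_0=a_1\sqrt e<2a_1$, so $\lambda_2(u_0)=0$ and $\Delta(u_0)=0$. Hence $a_1\sqrt e=1-a_1$, that is, $a_1=a_0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:pointwise-alias}(ii)}\label{sec:small}
\makeatletter
\begingroup\def\@currentlabel{\ref{thm:main}}\label{thm:pointwise-alias}\endgroup
\makeatother
We first prove an inequality that is valid at every angle. It is also used for part (iii).

\begin{prop}\label{prop:local}
Let $0\le\theta<\pi/2$. Inequality \eqref{eq:goal} holds for every labelling on $S^\theta$ with $s=0$ on $[0,0.37]$.
\end{prop}
\begin{proof}
Here $N_1\le2$. Put $p_j:=\PP(N_1=j)$. Then
\[
p_0-p_2=1-\lambda(1)\ge1+\log0.37>0.
\]
Replacing every label other than $1$ by $-1$ and applying Proposition~\ref{prop:group}, we also get $p_0+p_2\ge\delta_0$.

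Define $\beta(t)\ge0$ by $\beta(t)^2=\EE\big(|Z_t-\zeta|^2\mid Z_t\ne1\big)$, with $\beta(t)=0$ if $s(t)=0$. For $z,z'\in S^\theta\setminus\{1\}$ we have
\begin{align*}
|zz'-\zeta|^2&=|z-1|^2+|z'-1|^2-|\zeta-1|^2-2\Re\big(\bar\zeta(z-\zeta)(z'-\zeta)\big)\\
&\ge2d^2-|\zeta-1|^2-2|z-\zeta||z'-\zeta|.
\end{align*}
Splitting according to $N_1$ and using \eqref{eq:moments}, we obtain
\[
\EE|F_1-\zeta|^2\ge(p_0-p_2)|\zeta-1|^2+2p_2d^2+J_1-J_2\ge\delta_0d^2+J_1-J_2,
\]
where
\[
J_1:=\int_0^1\beta(t)^2(1-\lambda(1-t))\,d\lambda(t),\qquad J_2:=\iint_{t+t'\le1}\beta(t)\beta(t')\,d\lambda(t)\,d\lambda(t').
\]
The intervals $[0.37,0.5]$ and $[0.5,0.63]$ have $d\lambda$-measure at most $0.31$ and $0.24$. Let $B_1$ and $B_2$ be the integrals of $\beta^2\,d\lambda$ over them. Then $J_1\ge0.45B_1+0.69B_2$, while Cauchy--Schwarz gives
\[
J_2\le0.31B_1+2\sqrt{0.31\cdot0.24\,B_1B_2}.
\]
Since $0.31\cdot0.24<0.14\cdot0.69$, we have $J_2\le J_1$.
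\end{proof}

Suppose that \eqref{eq:goal} fails for $S^{\theta_n}$, for a sequence of angles $\theta_n$. The counterexample is an $\varepsilon_n$-labelling, and we may take $\varepsilon_n\to0$. By compactness, we may assume that it and $\zeta_n$ jointly maximize $\Re(\bar\zeta\sigma(1))$ over $\varepsilon_n$-labellings and over $\zeta$ in the closed arc $S^{\theta_n}\setminus\{1\}$. By Lemma~\ref{lem:variation},
\begin{equation}\label{eq:rule}
\text{for $t>\varepsilon_n$, almost surely $Z_t$ maximizes $\Re\big(\bar\zeta_nz\sigma_n(1-t)\big)$ over $z\in S^{\theta_n}$.}
\end{equation}
By Proposition~\ref{prop:local}, we reach a contradiction once we show that $s_n=0$ on $[0,0.37]$ for some $n$.

For part (ii), suppose $\theta_n\to0$. All points of $S^{\theta_n}\setminus\{1\}$ are within $2\theta_n$ of $-1$. So \eqref{eq:rule} shows that
\begin{equation}\label{eq:smallrule}
s_n(t)=0\qquad\text{whenever }\Re\sigma_n(1-t)<-4\theta_n.
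\end{equation}
The failure of \eqref{eq:goal} gives $\limsup\Re\sigma_n(1)\le\delta_1$. By Lemma~\ref{lem:halasz}, $\lambda_n(1)$ is bounded. By Lemma~\ref{lem:lipschitz}, the functions $\sigma_n$ are then uniformly Lipschitz on $[1/2,1]$. Hence \eqref{eq:smallrule} provides a fixed $\eta>0$ such that $s_n=0$ on $[0,\eta]$ for large $n$.

Along a subsequence, the labellings therefore converge to an $\eta$-labelling on $\{1,-1\}$. By Lemma~\ref{lem:variation}, $\sigma_n\to\sigma$ pointwise, and so uniformly on $[1/2,1]$. The limit has $\sigma(1)\le\delta_1$, that is, $\PP(F_1=-1)\ge1-\delta_0$. By Proposition~\ref{prop:group} it is the Hall--Montgomery labelling with $\zeta=-1$.

Since $0.63>1-a_0$, \S\ref{sec:HM} shows that $\sigma$ is negative on the compact interval $[0.63,1]$. Now \eqref{eq:smallrule} gives $s_n=0$ on $[0,0.37]$ for large $n$ in the subsequence. \qed

\section{Proof of Theorem~\ref{thm:main}(iii)}
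Take extremal counterexamples as in \S\ref{sec:small}, now with $\theta_n\to\pi/2$. We drop the index $n$. Thus $\phi\to0$, $d=\phi+O(\phi^3)$, and
\begin{equation}\label{eq:fail}
1-|\sigma(1)|^2+|\sigma(1)-\zeta|^2=\EE|F_1-\zeta|^2<\delta_0d^2.
\end{equation}
Put
\[
m(t):=\frac{\Im\chi(t)}{d},\qquad q(t):=\frac{\EE|Z_t-1|^2}{d^2},\qquad M(u):=\int_0^u\frac{m(t)}t\,dt,\qquad W(u):=1-|\sigma(u)|^2.
\]
Then $\chi=1+idm-d^2q/2$. Because $|Z_t-1|$ is either $0$ or at least $d$, we have $\EE|Z_t-1|\le d\,q(t)$. It follows that $q\ge\max(|m|,m^2)$.

Define $Q$ and $V$ as in Lemma~\ref{lem:variance}. The triangle inequality and \eqref{eq:moments} give
\begin{equation}\label{eq:near1}
|\sigma(u)-1|\le d\,Q(u).
\end{equation}
If $Q(u)\le A$, the terms with $j\ge3$ in the series \eqref{eq:series} for $\sigma(u)$ contribute $O_A(d^3)$. The remaining terms give
\begin{equation}\label{eq:expansion}
\sigma(u)=1+idM(u)+O_A(d^2),\qquad W(u)=d^2V(u)+O_A(d^3).
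\end{equation}

\emph{Step 1: averages of $W$.} Let $\overline W(u):=u^{-1}\int_0^uW$. By \eqref{eq:recursion},
\[
I(u):=\int_0^u\EE|Z_t\sigma(u-t)-\sigma(u)|^2\,dt=u\big(W(u)-\overline W(u)\big)=u^2\,\overline W{}'(u).
\]
So $\overline W$ is non-decreasing and $\overline W(1)\le W(1)$. With \eqref{eq:fail}, we get for $u\le1$ that
\begin{equation}\label{eq:averages}
\overline W(u)<\delta_0d^2,\qquad\int_0^uI\le u^2d^2,\qquad I(1)\le d^2.
\end{equation}

\emph{Step 2: the growth of $Q$.} We claim that
\begin{equation}\label{eq:doubling}
Q(v)\le A\quad\Longrightarrow\quad Q(\min(1,5v/4))\ll_A1.
\end{equation}
Let $v':=\min(1,3v/2)$ and $u\in[v,v']$. We use the identity
\begin{equation}\label{eq:triangle}
(Z_t-1)-(\sigma(u)-1)=\big(Z_t\sigma(u-t)-\sigma(u)\big)-Z_t\big(\sigma(u-t)-1\big).
\end{equation}
First solve it for $\sigma(u)-1$, and take the mean square over $Z_t$ and over $t\in[v/2,v]$. For these $t$ we have $u-t\le v$, so \eqref{eq:near1} applies. Since $\int_0^vq\le vA$, we obtain
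\[
|\sigma(u)-1|^2\ll_Ad^2+I(u)/v.
\]
By \eqref{eq:near1} and \eqref{eq:averages}, it follows that $\int_0^{v'}|\sigma-1|^2\ll_Avd^2$.

Next solve \eqref{eq:triangle} for $Z_t-1$, and integrate its mean square over $t\in[0,u]$. This gives
\[
d^2\int_0^uq\ll_Avd^2+I(u).
\]
By \eqref{eq:averages} we can choose $u$ with $I(u)\ll vd^2$: we take $u=1$ if $v'=1$, and a suitable $u\in[5v/4,3v/2]$ otherwise. Then $Q(u)\le A+v^{-1}\int_0^uq\ll_A1$, which proves \eqref{eq:doubling}.

\emph{Step 3: $Q(1)$ is bounded.} We may assume that $Q(u_1)=A_0$ for some $u_1\le1$. Iterating \eqref{eq:doubling} gives $Q(\min(1,100u_1))\ll1$. If $100u_1\le1$, then \eqref{eq:expansion} and Lemma~\ref{lem:variance} apply on $[u_1,100u_1]$ and give
\[
\overline W(100u_1)\ge0.99\cdot0.18\,d^2-O(d^3).
\]
For small $d$ this contradicts \eqref{eq:averages}. Hence $100u_1>1$ and $Q(1)\ll1$.

\emph{Step 4: passage to the limit.} Write $\zeta=e^{ic\phi}$ with $1\le|c|\le\pi/\phi$. By complex conjugation we may assume $c\ge1$. Define
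\[
y(t):=c-\frac{\arg\sigma(1-t)}{\phi}=c-M(1-t)+O(\phi).
\]
By \eqref{eq:fail} and \eqref{eq:expansion}, we have $c\ll1$, $y\ll1$, and $|y(0)|\le\sqrt{\delta_0}+o(1)<0.42$. Since $\zeta$ is the point of the arc whose argument is nearest to $\arg\sigma(1)$, we also have
\[
y(0)\ge0,\qquad(c-1)y(0)=0.
\]

Rule \eqref{eq:rule} says that, for $t>\varepsilon$, the label $Z_t$ is $e^{i\phi x}$ with $x$ a point of $\mathcal{X}$ nearest to $y(t)$. Thus $m(t)$ is within $O(\phi^2)$ of $P(y(t))$ for $t>\varepsilon$. In particular $m\ll1$, and $M$ is uniformly Lipschitz on $[1/2,1]$. So there is a fixed $\eta>0$ such that, for small $\phi$, we have $|y|\le0.45$ on $[0,\eta]$. Hence $m=0$ on $[0,\eta]$, and $M$ is uniformly Lipschitz on all of $[0,1]$.

Pass to a subsequence along which $c\to c_\infty$, $m\to m_\infty$ weak-$*$ in $L^\infty$, and $y\to y_\infty$ uniformly. The map $P$ is monotone. So for each $\gamma>0$ we eventually have
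\[
\min P(y_\infty-\gamma)-\gamma\le m\le\max P(y_\infty+\gamma)+\gamma.
\]
These inequalities pass to $m_\infty$, and letting $\gamma\to0$ gives $m_\infty\in P(y_\infty)$. The limit therefore satisfies all the hypotheses of Lemma~\ref{lem:limit}. We conclude that
\[
y_\infty(t)=1-\log\frac{1-t}{a_0}\in(0,0.49)\qquad(0\le t\le0.37).
\]
Far enough along the subsequence we thus have $|y|<1/2$ on $[0,0.37]$, and so $s=0$ there. This contradicts Proposition~\ref{prop:local}. \qed

\section{Proof of Corollaries~\ref{cor:roots} and~\ref{cor:angles}}
The convex hull of $S_k$ contains $0$, and $S^\theta$ contains $-1$. By \eqref{eq:structure}, $\Gamma=\Lambda$ for both sets. Theorem~\ref{thm:main} then gives the upper bound in \eqref{eq:conj} for $S_k$, and for $S^\theta$ in the two ranges of $\theta$. Any $S$ of angle $\theta$ satisfies $S\subseteq S^\theta$ and $\Gamma(S)\subseteq\Gamma(S^\theta)$, so the upper bound holds for $S$ as well.

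For the lower bound we use the example from \cite{GS}. Choose $\zeta\in S$ with $|\zeta-1|=d$, and consider the labelling $\nu^\zeta$. Then $\bar\zeta F_1=1$ with probability $1-\delta_0$, and otherwise $\bar\zeta F_1=\zeta^{\pm1}$. Hence
\[
\Re\big(\bar\zeta\sigma(1)\big)=1-\delta_0(1-\cos\phi)=1-(1+\delta_1)\cos^2\theta,
\]
and $\sigma(1)\in\Lambda(S)\subseteq\Gamma(S)$. \qed

\end{document}
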